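\documentclass[12pt]{article}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathsf{m}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Sharp gap bounds for Landau operators on helical surfaces with arbitrary bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

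\begin{abstract}
Kubota, Ludewig and Thiang proved that the Landau operator on a screw-dislocated surface has no spectral gaps above the lowest Landau level, also after adding a potential which decays away from the dislocation. We remove the decay assumption. For every bounded potential, of any strength, the squared lengths of these gaps have a finite sum, controlled by the asymptotic mean square $v^2$ of the potential, and a gap at energy $E$ has length $O(vE^{-1/3})$. Gaplessness is the case $v=0$. We show that the bound $vE^{-1/3}$ is attained, up to a constant, at every high Landau level, and that an arbitrarily small potential can open infinitely many gaps.
\end{abstract}

\subsection*{Introduction}

The spectrum of a planar electron in a magnetic field of constant strength $b$ consists of the Landau levels $(2n+1)|b|$, $n\in\NN=\{0,1,\dots\}$, separated by gaps of length $2|b|$. An edge fills these gaps \cite{DBP,FGW,LTcob,LThyp}, and so does a screw dislocation. Indeed, Kubota, Ludewig and Thiang \cite{KLT} proved that the spectrum of the Landau operator $H$ on a half-helicoid contains $[|b|,\infty)$. Their argument tolerates a potential $V$ which decays away from the dislocation axis, since the Landau levels then remain isolated far from the axis.

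The potential of a crystal, or of its impurities, does not decay. It broadens the Landau levels into bands, which may overlap, and which may have gaps of their own. There are very general theorems saying that a bulk gap, or mobility gap, is filled by edge spectrum \emph{if its index is non-zero}, and that this spectrum has an absolutely continuous part \cite{LTcob,BW,DSZ,MS,BY}. However, the index of a gap inside a Landau band depends on the potential \cite{TKNN}, and it may vanish. For a general bounded $V$, the only bound on the gaps of $H+V$ that we know of is the one from perturbation theory, $2\|V\|_\infty$, which does not improve with the energy.

We prove that the gaps $J$ of $H+V$ above $|b|$ satisfy
\[
\sum_J|J|^2\leq Cv^2,\qquad\qquad |J|\leq Cv\,\Bigl(\frac{|b|}{E_J}\Bigr)^{1/3}
\]
(Theorem \ref{thm:main}). Here $E_J$ is the midpoint of $J$, and $v^2$ is the lower limit of the averages of $V^2$ over large discs far from the axis. The constant depends only on a bound for $|V/b|$ far from the axis. No smallness, regularity, periodicity or ergodicity of $V$ is assumed, and the theorem of \cite{KLT} is contained in the case $v=0$. The second inequality is optimal, up to the constant, at every high Landau level. One might still hope that each bounded potential leaves the spectrum gapless at sufficiently high energy. This is false, even for arbitrarily small potentials. Both facts are proved in Theorem \ref{thm:sharp}.

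The upper bounds come from a quantitative statement in the plane: it takes a large fluctuation of the potential to cancel the Chern number of the Landau levels (Theorem \ref{thm:plane}). The dislocation forces exactly this cancellation in every gap of $H+V$. For the examples, we produce the cancellation with two plane waves, and then remove the helical edge states by a small periodic potential near the axis. The sources of the methods are discussed in Section \ref{sec:comparison}.

\section{Background and warm-up}

Complex conjugation reverses the field and a dilation rescales it. We therefore take $b=1$ in all proofs, and write $E_n=2n+1$.

\subsection{Guiding centres}\label{sec:guiding}

On $L^2(\RR^2)$, let $\Pi_1=-i\partial_1+x_2/2$ and $\Pi_2=-i\partial_2-x_1/2$. Put $a=(\Pi_1+i\Pi_2)/\sqrt2$ and $z=(x_1+ix_2)/\sqrt2$, so that
\[
[a,a^*]=1,\qquad [z,a]=0,\qquad [z,a^*]=i .
\]
The Euclidean Landau operator is $L=\Pi_1^2+\Pi_2^2=2a^*a+1$, and $P_n$ denotes its eigenprojection for $E_n$. The \emph{guiding centre}
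\[
G=z-ia=(G_1+iG_2)/\sqrt2,\qquad [G_1,G_2]=-i,
\]
commutes with $a$ and $a^*$. Thus $L^2(\RR^2)\cong L^2(\RR)\otimes\ell^2(\NN)$, with $G$ acting on the first factor and $a$ on the second. A plane wave factorizes as
\begin{equation}\label{eqn:wave}
e^{i\xi\cdot x}=e^{i(\xi_1G_1+\xi_2G_2)}\otimes D_\xi,
\end{equation}
where $D_\xi$ is a unitary displacement operator. With $u=|\xi|^2/2$, the matrix elements of $D_\xi$ are the Laguerre functions
\[
\ell_{mn}(u)=\ell_{nm}(u)=\sqrt{n!/m!}\;u^{(m-n)/2}e^{-u/2}L_n^{(m-n)}(u),\qquad m\geq n,
\]
up to phases which equal $1$ on the diagonal. We have $\sum_m\ell_{mn}(u)^2=1$ and $\int_0^\infty\ell_{mn}^2\,du=1$.

\paragraph{Why the exponent $1/3$?} Within the $n$-th Landau level, the wave \eqref{eqn:wave} moves the guiding centre by the distance $|\xi|$, with amplitude $\ell_{nn}(u)$. Heuristically, a gap in this level can only cancel the Chern number $n$ of the lower levels if it is produced by jumps of length comparable to $\sqrt n$. The amplitude of such jumps is largest when the two cyclotron orbits, of radius $\sqrt{E_n}$, just touch. There, the Plancherel--Rotach formula (\cite{Szego}, Theorem 8.22.8) gives
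\begin{equation}\label{eqn:Airy}
|\ell_{nn}(4n+2)|=(2n)^{-1/3}\bigl(\mathrm{Ai}(0)+o(1)\bigr),\qquad \mathrm{Ai}(0)>0.
\end{equation}

\subsection{Estimates for Laguerre functions}

\begin{lem}\label{lem:Laguerre}
Write $N=m+n+1$ and $\gamma_{mn}=u\,\ell_{mn}(u)^2/N$. The following hold for all $u>0$, with an absolute constant $C$.
\begin{enumerate}
\item[(i)] Each row of the symmetric matrix $(\gamma_{mn})$ has sum at most $2$.
\item[(ii)] Each diagonal has sum $\sum_n\gamma_{n+d,n}\leq C$.
\item[(iii)] If $(m-n)^2\leq N/2$, then $u\,\ell_{mn}(u)^2\leq CN^{1/3}$. If also $u\geq1$, then $\ell_{mn}(u)^2\leq CN^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The commutator $[a,D_\xi]$ is $D_\xi$ times a number of modulus $\sqrt u$. Hence $\sqrt u\,|\ell_{mn}|\leq\sqrt{m+1}\,|\ell_{m+1,n}|+\sqrt n\,|\ell_{m,n-1}|$, and so $\gamma_{mn}\leq\ell_{m+1,n}^2+\ell_{m,n-1}^2$, where $\ell_{m,-1}=0$.

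(ii) By the Hille--Hardy formula (\cite{Szego}, \S5.1) and the Bessel function bound $I_d(y)\leq I_0(y)\leq Ce^yy^{-1/2}$, we have, for $0<s<1$ and $d\in\NN$,
\[
\sum_n\ell_{n+d,n}(u)^2s^{2n+d}=\frac{1}{1-s^2}\,e^{-u\frac{1+s^2}{1-s^2}}\,I_d\Bigl(\frac{2us}{1-s^2}\Bigr)\leq\frac{Ce^{-u(1-s)/2}}{\sqrt{us(1-s)}}.
\]
The integral of the right side over $s$ is at most $C/u$.

(iii) We may assume that $N$ is large and, since $|\ell_{mn}|\leq1$, that $u\geq1$. With a dot denoting $u\frac{d}{du}$, Laguerre's equation for $\ell=\ell_{mn}$ reads
\[
\ddot\ell+Q\ell=0,\qquad Q=\tfrac14\bigl(u(2N-u)-(m-n)^2\bigr).
\]
Let $u_*=2N-N^{1/3}$. On $[1,u_*]$ we have $Q\asymp u(2N-u)$ and $|\dot Q|+|\ddot Q|\lesssim Nu$. The substitution $w=Q^{1/4}\ell$, $d\zeta=Q^{1/2}du/u$ gives $w_{\zeta\zeta}+(1+q)w=0$, where $q=\frac5{16}\dot Q^2Q^{-3}-\frac14\ddot QQ^{-2}$ and
\[
\int|q|\,d\zeta\lesssim N^2\int_1^{u_*}u^{-3/2}(2N-u)^{-5/2}\,du\lesssim1.
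\]
By Gronwall's inequality, $w^2+w_\zeta^2$ is comparable to a single number $M$ throughout $[1,u_*]$. The subinterval $[N/2,N]$ has $\zeta$-length $\asymp N$, and on it $|q|\leq\frac12$ and $\ell^2du\asymp N^{-1}w^2d\zeta$. Hence $M\lesssim\int\ell^2du=1$. Thus $\ell^2\lesssim Q^{-1/2}$, which gives both claims on $[1,u_*]$.

At $u_*$ we obtain $|\ell|\lesssim N^{-1/3}$ and $\dot\ell^2+Q\ell^2\lesssim N^{2/3}$. The last expression has dot derivative $\dot Q\ell^2$, so it decreases for $u\geq N$. Between $u_*$ and the larger zero $u_+\leq2N$ of $Q$, we therefore have $|d\ell/du|\lesssim N^{-2/3}$, and hence $|\ell|\lesssim N^{-1/3}$. Beyond $u_+$, the function $\ell^2$ is convex in $\log u$ and tends to zero, so it decreases. This proves the claims for $u\leq4N$. For $u\geq 4N$ it gives $u\ell(u)^2\leq2\int_{u/2}^u\ell^2\leq2$.
\end{proof}

\section{Sum rules for stationary potentials}\label{sec:plane}

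Let $\Omega\subset L^\infty(\RR^2)$ be a weak-$*$ compact, translation invariant set of real functions bounded by $\Lambda$. Fix a translation invariant Borel probability measure on $\Omega$, with expectation $\EE$. Let $\chi$ be the indicator function of the unit square, and set
\[
L_\omega=L+\omega,\qquad v^2=\EE\int\chi\,\omega^2\leq\Lambda^2 .
\]
\emph{In this section, constants written $C$, or implied in $\lesssim$, depend only on $\Lambda$.}

\subsection{Chern number and force correlations}

The bounded measurable families $T=(T_\omega)$ which are covariant under magnetic translations form a von Neumann algebra. It carries the trace per unit area \cite{BES}, which we normalize as $\tau(T)=2\pi\,\EE\Tr(\chi T_\omega\chi)$. We write $\langle S,T\rangle=\tau(S^*T)$ and $\|T\|_2^2=\langle T,T\rangle$. Since $P_n(x,x)=1/2\pi$,
\begin{equation}\label{eqn:normalization}
\tau(P_n)=1,\qquad\|\omega P_n\|_2=v.
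\end{equation}

If $\varphi$ is smooth and vanishes near $+\infty$, then $Q=\varphi(L_\omega)$ has an integral kernel with
\begin{equation}\label{eqn:kernel}
|Q(x,y)|\leq C_{\varphi,k}\,(1+d(x,y))^{-k}\qquad\text{for all }k,
\end{equation}
and this kernel is uniformly H\"older continuous in local gauges. This is standard \cite{CGT}. Finite propagation speed gives the decay of $L_\omega^j\varphi(L_\omega)$ between unit balls in operator norm, and local elliptic estimates in each variable give the pointwise statements.

Let $J$ be an open interval which is disjoint from the spectra of all $L_\omega$. Its Fermi projection is $P=1_{(-\infty,E)}(L_\omega)$, for any $E\in J$. Its \emph{filling factor} and \emph{Chern number} are
\[
\nu(J)=\tau(P),\qquad\Ch(J)=i\,\tau\bigl(P\,[[x_1,P],[x_2,P]]\bigr).
\]

The \emph{force} is $F=a\omega-\omega a$, understood as a form on the form domain of $L$. Left and right multiplication by $L_\omega$ are commuting self-adjoint operators on $L^2(\tau)$. So there is a positive measure $\m$ on $\RR^2$ such that, for bounded Borel sets $I,I'$,
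\[
\m(I\times I')=\|1_{I'}(L_\omega)\,F\,1_I(L_\omega)\|_2^2 .
\]

\begin{prop}\label{prop:force}
For $E\in J$ we have
\[
\nu(J)-\Ch(J)\leq\iint_{s<E<t}\frac{d\m(s,t)}{(t-s)^2}.
\]
\end{prop}

\begin{proof}
Let $P^\perp=1-P$, and consider the covariant operators
\[
Z=P^\perp[z,P],\qquad Z'=P^\perp[\bar z,P],\qquad S=P^\perp aP,\qquad S'=P^\perp a^*P.
\]
They are bounded and lie in $L^2(\tau)$, by \eqref{eqn:kernel} and because $\nu<\infty$. Expanding the definition of $\Ch$, and using $[a,a^*]=1$ together with $\|PaP\|_2=\|Pa^*P\|_2$, we find
\[
\|Z'\|_2^2-\|Z\|_2^2=\Ch,\qquad\|S'\|_2^2-\|S\|_2^2=\nu .
\]
Next, $\tau([z,Pa^*P])=0$, because $\chi Pa^*P\chi$ is trace class and $z\chi$ is bounded. On the other hand, $[z,P]=Z-Z'^*$, so
\[
\tau([z,Pa^*P])=\tau\bigl([z,P]a^*P+iP+Pa^*[z,P]\bigr)=-\langle Z',S'\rangle+i\nu+\langle S,Z\rangle .
\]
Hence $\operatorname{Im}\langle Z',S'\rangle+\operatorname{Im}\langle Z,S\rangle=\nu$. For $Y=Z-iS=P^\perp GP$ and $Y'=Z'+iS'$, these three identities give
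\[
\|Y'\|_2^2-\|Y\|_2^2=\Ch+\nu-2\nu .
\]
Thus $\nu-\Ch\leq\|Y\|_2^2$. Finally, $G$ commutes with $L$, so $[L_\omega,G]=iF$ as forms on rapidly decaying elements of the domain of $L$. If $Q$ is a spectral projection of $L_\omega$ for a bounded set above $E$, it follows that $L_\omega QY-QYL_\omega=iQFP$. By the spectral theorem, $\|Y\|_2^2$ is the stated integral.
\end{proof}

\subsection{Bounds on the force correlations}

\begin{lem}\label{lem:m}
Let $D\geq1$.
\begin{enumerate}
\item[(i)] For $E\geq1$, we have $\m([E-D,E]\times[E,E+D])\leq Cv^2ED$.
\item[(ii)] With a constant $C_D$ depending only on $D$ and $\Lambda$, the numbers $M_j=\m([E_j-D,E_j+D]^2)$, $j\in\NN$, satisfy
\[
M_j\leq C_D\,v^2(j+1)^{1/3},\qquad\sum_j\frac{M_j}{j+1}\leq C_D\,v^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
A spectral projection $Q$ of $L_\omega$ for a subset of $[s-D,s+D]$ can be written as
\begin{equation}\label{eqn:transfer}
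Q=(L-s-i)^{-1}B,\qquad\|B\|\leq D+1+\Lambda.
\end{equation}
This lets us use the unperturbed Landau levels even when $\omega$ is large.

(i) By \eqref{eqn:normalization} and \eqref{eqn:transfer}, $\|\omega1_I(L_\omega)\|_2^2\lesssim v^2$ for every unit interval $I$. Let $Q_-$ and $Q_+$ be the spectral projections for $[E-D,E]$ and $[E,E+D]$. Summing over unit intervals, and using $L_\omega\geq-\Lambda$, we get
\[
\|\omega Q_-\|_2^2\lesssim v^2\min(D,E),\qquad\|Q_+\omega\|_2^2\lesssim v^2D .
\]
Also $\|Q_+a\|^2\lesssim E+D$ and $\|aQ_-\|^2\lesssim E$. Insert these bounds into $Q_+FQ_-=(Q_+a)(\omega Q_-)-(Q_+\omega)(aQ_-)$.

(ii) Let $\mu$ be the spectral measure of the stationary field $\omega$. It has total mass $v^2$. By \eqref{eqn:wave},
\[
\|P_mFP_n\|_2^2=\int u\,\ell_{mn}(u)^2\,d\mu(\xi),\qquad u=|\xi|^2/2 .
\]
Indeed, for a mollified field, $F$ is multiplication by $-\frac{i}{\sqrt2}(\partial_1+i\partial_2)\omega$, which has spectral measure $u\,d\mu$. The general case follows by mean square convergence. Writing $\langle k\rangle=1+|k|$, we obtain from \eqref{eqn:transfer}
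\begin{equation}\label{eqn:T}
M_j\leq C_D\int T_j\,d\mu,\qquad T_j=\sum_{m,n}\frac{N\gamma_{mn}}{\langle m-j\rangle^2\langle n-j\rangle^2}.
\end{equation}
It remains to estimate $T_j$ uniformly in $u$. By symmetry, we only consider terms with $|m-j|\geq|n-j|$, so that $N\leq2j+1+2|m-j|$.

The terms with $|m-j|\geq\frac14\sqrt{j+1}$ have $N\lesssim\langle m-j\rangle^2$, and contribute $O(1)$ by Lemma \ref{lem:Laguerre}(i). The other terms have $(m-n)^2\leq N/2$ and $N\leq3(j+1)$, and contribute $O((j+1)^{1/3})$ by Lemma \ref{lem:Laguerre}(iii). This is the first bound.

For the second bound, the terms with $|m-j|\geq j+1$ contribute $O(1/(j+1))$ to $T_j$, again by Lemma \ref{lem:Laguerre}(i). The other terms have $N\lesssim j+1$. By Lemma \ref{lem:Laguerre}(ii), their contribution to $\sum_jT_j/(j+1)$ is at most
\[
C\sum_{p,q\in\ZZ}\langle p\rangle^{-2}\langle q\rangle^{-2}\sum_j\gamma_{j+p,j+q}\lesssim 1.\qedhere
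\]
\end{proof}

\subsection{Gaps with non-positive Chern number}

\begin{thm}\label{thm:plane}
Let $\mathcal J$ be a family of disjoint open subintervals of $(1,\infty)$. Suppose that each $J\in\mathcal J$ is disjoint from the spectra of all $L_\omega$, and has $\Ch(J)\leq0$. Then, with $E_J$ the midpoint of $J$,
\[
\sum_{J\in\mathcal J}|J|^2\leq Cv^2,\qquad|J|\leq Cv\,E_J^{-1/3}.
\]
\end{thm}

\begin{proof}
Each $J$ has length at most $2+2\Lambda$. If $E\in J$ and $E_n<E$, then \eqref{eqn:normalization} gives
\[
(E-E_n)\,\|P^\perp P_n\|_2\leq\|(L_\omega-E_n)P_n\|_2=v .
\]
Since $\nu(J)=\sum_n(1-\|P^\perp P_n\|_2^2)$, with non-negative terms, it follows that
\[
\nu(J)\geq\tfrac12\,\#\{n:E_n+\sqrt2\,v<\sup J\}.
\]
The intervals contained in $(1,1+\sqrt2\,v)$ have total length at most $\sqrt2\,v$. They satisfy both claims, and we discard them. For all others, $\nu(J)\gtrsim E_J$.

Apply Prop.\ \ref{prop:force} with $E=E_J$. By Lemma \ref{lem:m}(i), the region where $2^kD<\max(E-s,t-E)\leq2^{k+1}D$ contributes at most $Cv^2E/(2^kD)$ to the integral. We fix $D$, depending only on $\Lambda$, so that the sum of these contributions over $k\geq0$ is at most $\nu(J)/2$. Since $\m$ gives no mass to points with a coordinate in $J$, what remains is
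\[
E_J\lesssim\iint_{[E_J-D,E_J+D]^2}\frac{1_{\{J\subset(s,t)\}}}{(t-s)^2}\,d\m(s,t).
\]
Multiply by $|J|^2$, and sum over the intervals with $E_J\in[2j,2j+2)$. Disjoint subintervals of $(s,t)$ satisfy $\sum|J|^2\leq(t-s)^2$. Therefore
\begin{equation}\label{eqn:local.sum}
\sum_{J:\ 2j\leq E_J<2j+2}|J|^2\lesssim\frac{M_j}{j+1},
\end{equation}
where $M_j$ is defined with $D+1$ in place of $D$. Lemma \ref{lem:m}(ii) finishes the proof.
\end{proof}

\section{Landau operators on helical surfaces}

\subsection{The half-helicoid}

The half-helicoid with twist $c\neq0$ and inner radius $r_0>0$ is
\[
X=\{(r\cos c\phi,\,r\sin c\phi,\,\phi):r\geq r_0,\ \phi\in\RR\}\subset\RR^3,
\]
with metric $dr^2+(1+c^2r^2)\,d\phi^2$. The metric depends only on $|c|$, and we take $c>0$. A vertical magnetic field of strength $b\neq0$ induces on $X$ the field strength $\Theta_B=bcr/\sqrt{1+c^2r^2}$. More generally, we allow any smooth field strength $\Theta$, bounded together with its gradient, which tends to $b$ as $r\to\infty$, uniformly in $\phi$.

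\begin{dfn}\label{dfn:H}
Let $A$ be a real $1$-form such that $dA$ is $\Theta$ times the area form, and let $V\in L^\infty(X)$ be real. We write
\[
H_V=(d-iA)^*(d-iA)+V,
\]
with Dirichlet or magnetic Neumann boundary conditions. The \emph{asymptotic height} $\Lambda(V)$ and the \emph{asymptotic mean square} $v(V)^2$ of $V$ are
\[
\Lambda(V)=\lim_{R\to\infty}\|V\|_{L^\infty(\{r>R\})},\qquad v(V)^2=\liminf_{\rho\to\infty}\ \liminf_{r(p)\to\infty}\ \frac1{|B_\rho(p)|}\int_{B_\rho(p)}V^2,
\]
where $B_\rho(p)$ is the intrinsic ball.
\end{dfn}

The operator of \cite{KLT} is obtained for $\Theta=\Theta_B$ and $V=0$. Note that $v(V)\leq\Lambda(V)$. The functions $r$ and $\phi$ are $1$-Lipschitz, and balls of radius $\rho\geq1$ have area $O(\rho^3)$. Moreover $X$ and its boundary have bounded geometry, so the kernel estimates \eqref{eqn:kernel} hold for $\varphi(H_V)$, with the same proof.

\subsection{Limit operators}

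For $p=(R,\phi_0)\in X$, we use the chart
\[
\kappa_p(x_1,x_2)=\bigl(R+x_1,\ \phi_0+x_2/\sqrt{1+c^2R^2}\bigr),
\]
and the radial gauge centred at $x=0$. As $R\to\infty$, the metric in this chart tends to the Euclidean one in $C^\infty_{\rm loc}$. The connection form tends to that of $L$ locally uniformly, with locally bounded derivatives.

Let $\Omega(V)$ be the set of weak-$*$ limits of the functions $V\circ\kappa_{p_j}$, extended by zero, along sequences with $r(p_j)\to\infty$. It is non-empty and compact, and its elements are bounded by $\Lambda(V)$. It is translation invariant, because the affine map $\kappa_p^{-1}\circ\kappa_{\kappa_p(y)}$ tends to the translation by $y$.

\begin{lem}\label{lem:limits}
\begin{enumerate}
\item[(i)] Let $r(p_j)\to\infty$ and $V\circ\kappa_{p_j}\to\omega$, and let $\varphi$ be as in \eqref{eqn:kernel}. Then the kernel of $\varphi(H_V)$, read in the charts $\kappa_{p_j}$, converges locally uniformly to that of $\varphi(L_\omega)$.
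\item[(ii)] For every $\omega\in\Omega(V)$, we have $\sigma(L_\omega)\subset\sigma_{\rm ess}(H_V)$.
\item[(iii)] There is an invariant probability measure on $\Omega(V)$ with $\EE\int\chi\,\omega^2\leq v(V)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\zeta\notin\RR$ and $f\in C_c(\RR^2)$. Transplant $f$ to $X$ by $\kappa_{p_j}$, apply $(H_V-\zeta)^{-1}$, and call the result, read in the chart, $f_j$. This sequence is bounded in $H^2_{\rm loc}$, so every subsequence has a further subsequence converging in $H^1_{\rm loc}$. The limit $f_\infty$ lies in $L^2(\RR^2)$, and $(V\circ\kappa_{p_j})f_j\to\omega f_\infty$ as distributions. So $(L_\omega-\zeta)f_\infty=f$, and $f_\infty=(L_\omega-\zeta)^{-1}f$ by essential self-adjointness. Resolvent functions span a dense subspace of $C_0(\RR)$, and the operators are bounded below. Hence the kernels of $\varphi(H_V)$ converge weakly. They are equicontinuous, so they converge locally uniformly.

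(ii) If $\varphi\in C_c^\infty(\RR)$ is supported outside $\sigma_{\rm ess}(H_V)$, then $\varphi(H_V)$ is compact. So $\varphi(L_\omega)=0$ by (i).

(iii) Let $v_\rho^2$ be the inner lower limit in Definition \ref{dfn:H}. By weak lower semicontinuity, some $\omega_\rho\in\Omega(V)$ has mean square at most $v_\rho^2$ on the disc $|x|<\rho$. Consider the law of $\omega_\rho(\cdot+y)$, with $y$ uniformly distributed in this disc. Under it, $\EE\int\chi\,\omega^2\leq v_\rho^2+O(1/\rho)$. Take a weak limit of these laws along a sequence $\rho\to\infty$ with $v_\rho\to v(V)$. The limit is invariant, and it satisfies the inequality because $\omega\mapsto\int\chi\,\omega^2$ is lower semicontinuous.
\end{proof}

\subsection{The Chern number far from the axis}

Let $Q$ be an operator on $X$ or $\RR^2$ which satisfies \eqref{eqn:kernel}. Following Kitaev \cite{Kitaev}, consider the totally antisymmetric function
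\[
k_Q(x,y,y')=Q(x,y)Q(y,y')Q(y',x)-Q(x,y')Q(y',y)Q(y,x).
\]
Let $S_1,S_2,S_3$ be a partition of the surface. Call $S_2,S_3$ \emph{transversal} if some power of $(1+d(x,y))^{-1}$ is integrable over $S_2\times S_3$. In this case, antisymmetry allows us to replace $S_1$ by the whole surface in the following integral, which gives
\begin{equation}\label{eqn:cocycle}
\int_{S_1\times S_2\times S_3}k_Q=\int_{S_2\times S_3}\bigl(Q(x,y)\Delta(y,x)-\Delta(x,y)Q(y,x)\bigr),\qquad\Delta=Q^2-Q.
\end{equation}
In particular, the integral vanishes if $Q$ is a projection.

For $p=(R,\phi_0)\in X$, let $\K_p(Q)$ be the left side of \eqref{eqn:cocycle} for
\[
S_1=\{r>R\},\qquad S_2=\{r\leq R,\ \phi\geq\phi_0\},\qquad S_3=\{r\leq R,\ \phi<\phi_0\}.
\]
Here $S_2,S_3$ are transversal, since $\{r\leq R\}$ has finite area per unit height. In the plane, let $\K_0(Q)$ be the corresponding integral for $\{x_1>0\}$, $\{x_1\leq0,\,x_2\geq0\}$ and $\{x_1\leq0,\,x_2<0\}$. No two of these sets are transversal.

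\begin{prop}\label{prop:Kitaev}
\begin{enumerate}
\item[(i)] In the situation of Lemma \ref{lem:limits}(i), $\K_{p_j}(\varphi(H_V))\to\K_0(\varphi(L_\omega))$.
\item[(ii)] In the setting of Section \ref{sec:plane}, $\Ch(J)=12\pi i\,\EE\,\K_0(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $(x,y,y')\in S_1\times S_2\times S_3$ have diameter $\delta$. Then $|r(y)-R|\leq\delta$, and a shortest path from $y$ to $y'$ meets the ray $\phi=\phi_0$. So all three points lie within $4\delta$ of $p$. By \eqref{eqn:kernel} and polynomial volume growth, the triples not contained in $B_\rho(p)$ contribute $o(1)$ as $\rho\to\infty$, uniformly in $p$. The same holds in the plane. On $B_\rho(p)$, apply Lemma \ref{lem:limits}(i).

(ii) This is a known identity, cf.\ \cite{ASS,Kitaev}, and we include its short proof. Number the quadrants counterclockwise, and let $K_{ijl}$ be the integral of $k_P$ over a product of three different ones. Opposite quadrants are transversal, so \eqref{eqn:cocycle} gives $K_{123}=K_{134}$ and $K_{124}=K_{234}$. With $h(x)=(1_{x_1>0},1_{x_2>0})$, it follows that
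\[
\K_0(P)=K_{123}+K_{234}=\frac1{12}\int k_P(x,y,y')\,(h(y)-h(x))\wedge(h(y')-h(x)).
\]
The function $\EE k_P$ is translation invariant, and
\[
\int_{\RR^2}(h(x+y)-h(x))\wedge(h(x+y')-h(x))\,dx=y\wedge y'.
\]
Hence $\EE\K_0(P)=\frac16\,\EE\int P(0,y)P(y,y')P(y',0)\,y\wedge y'$. Writing the definition of $\Ch(J)$ in terms of kernels shows that this is $\Ch(J)/12\pi i$.
\end{proof}

\section{Gaps of the screw-dislocated Landau operator}

\subsection{The gap bounds}

Let $J$ be a connected component of $(1,\infty)\setminus\sigma_{\rm ess}(H_V)$. By Lemma \ref{lem:limits}(ii), it is disjoint from the spectrum of $L_\omega$ for every $\omega\in\Omega(V)$. Choose a smooth $\varphi$ which drops from $1$ to $0$ within a subinterval of $J\setminus\sigma(H_V)$. Then $\varphi(H_V)$ is a projection, so $\K_p(\varphi(H_V))=0$ for all $p$ by \eqref{eqn:cocycle}. By Prop.\ \ref{prop:Kitaev}, $\Ch(J)=0$ for every invariant probability measure on $\Omega(V)$. We may therefore apply Theorem \ref{thm:plane} to the family of all these components, using the measure from Lemma \ref{lem:limits}(iii). Restoring $b$, we have proved our main result.

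\begin{thm}\label{thm:main}
For every $\Lambda_0$ there is a constant $C$ with the following property. Let $H_V$ be as in Definition \ref{dfn:H}, with $\Lambda(V)\leq\Lambda_0|b|$. Then the connected components $J$ of $(|b|,\infty)\setminus\sigma_{\rm ess}(H_V)$, with midpoints $E_J$, satisfy
\[
\sum_J|J|^2\leq C\,v(V)^2,\qquad\qquad|J|\leq C\,v(V)\Bigl(\frac{|b|}{E_J}\Bigr)^{1/3}.
\]
The constant does not depend on $b$, $c$, $r_0$, $\Theta$ or the boundary condition.
\end{thm}

\begin{cor}\label{cor:gapless}
If $V$ is bounded and $v(V)=0$, then $[|b|,\infty)\subset\sigma_{\rm ess}(H_V)$.
\end{cor}

\begin{rem}
Corollary \ref{cor:gapless} contains the main theorem of \cite{KLT}, and its extension there to decaying potentials and perturbed fields. It also covers potentials of any height whose support has vanishing density along a sequence of large discs. The proof of Theorem \ref{thm:main} applies without change to the metric with $c=0$, which is the flat half-plane. On the whole plane, both inequalities fail already for $V=0$.
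\end{rem}

\subsection{Comparison with other approaches}\label{sec:comparison}

In \cite{KLT}, the spectrum far from the axis is computed exactly, and each Landau level is assigned an index. We keep the idea of working far from the axis, but implement it with limit operators (cf.\ \cite{LS}), whose spectra we do not need to know. The vanishing of $\Ch(J)$ is an instance of the bulk-edge correspondence. Kitaev's formula is studied in general geometries in \cite{LTpart,MS}.

The main new step is Theorem \ref{thm:plane}. The splitting of the Hall conductance into the filling factor and a guiding centre term, which underlies Prop.\ \ref{prop:force}, goes back to Kubo, Miyake and Hashitsume \cite{KMH}. Guiding centre commutators were recently used by Kelek\c{c}i \cite{Kel} for bounds involving the gap labels of periodic potentials. Onishi and Fu \cite{OF} use optical sum rules to show that a \emph{large} Chern number forces a small gap, whereas here the same conclusion is drawn from a \emph{vanishing} one. The square summability in Theorem \ref{thm:main} resembles the classical property of the gaps of Hill's operator \cite{MO}.

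\section{Fourier transform and opening of gaps}

We now show that the pointwise bound of Theorem \ref{thm:main} is optimal. Throughout, $\Theta=\Theta_B$ and $A=\frac12cr^2d\phi$. This is the pull-back of the connection of $L$ under the vertical projection $\varpi(r,\phi)=(r\cos c\phi,r\sin c\phi)$.

We will twice use the following localization. Let $R\gg\rho\geq1$. Choose smooth functions with $\sum_{i\geq0}\chi_i^2=1$, with bounded overlap, and with first and second derivatives $O(1/\rho)$. We arrange that $\chi_0$ equals $1$ for $r\leq R$ and $0$ for $r\geq2R$, and that every other $\chi_i$ is supported in a lift of a planar square of side $\rho$. Commuting $H_V$ with the $\chi_i$ gives
\begin{equation}\label{eqn:IMS}
\Bigl(\sum_i\|(H_V-E)\chi_if\|^2\Bigr)^{1/2}\leq\Bigl(1+\frac C\rho\Bigr)\|(H_V-E)f\|+\frac C\rho\,\|f\|,
\end{equation}
where $C$ depends on $E$ and $\|V\|_\infty$. On a lifted square, $\varpi$ identifies the connections exactly, and the metrics up to an error which is $o(1)$ in $C^1$ as $R\to\infty$. Suppose that $i\neq0$, and that $|V-U\circ\varpi|\leq\delta/4$ on the support of $\chi_i$, for a bounded planar potential $U$ with $\dist(E,\sigma(L+U))\geq\delta$. Since the products $\Pi_j\Pi_k$ are $L$-bounded, we then have
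\begin{equation}\label{eqn:square}
\|(H_V-E)\chi_if\|\geq\tfrac23\delta\,\|\chi_if\|,
\end{equation}
once $R$ is large in terms of $\rho$, $\delta$, $E$ and $\|V\|_\infty$.

\subsection{Counting helical modes}

\begin{dfn}
Let $U$ be a real trigonometric polynomial on $\RR^2$ with frequencies in $\QQ^2$. A smooth real potential $V$ on $X$ is \emph{crystalline with bulk $U$} if it equals $U\circ\varpi$ for large $r$, and is periodic in $\phi$, with period an integer multiple of $2\pi/c$.
\end{dfn}

The Chern number of a gap $J$ of $L+U$ is defined using the uniform measure on the translates of $U$. Fix such a gap, and a crystalline $V$ with bulk $U$.

Write points of $X$ as pairs $(x,l)$, with $x$ in a period cell and $l\in\ZZ$. Fourier transform in $l$ decomposes $H_V$ into operators $H_V(k)$, $k\in\RR/2\pi\ZZ$, on the quotient surface. Since $d\phi$ is bounded, they form an analytic family of type (B) after a gauge transformation (\cite{Kato}, Chapter VII). They have no essential spectrum in $J$. Indeed, $\chi_0$ has compact support on the quotient, so a singular Weyl sequence would contradict \eqref{eqn:IMS} and \eqref{eqn:square}.

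The spectrum in $J$ is thus locally given by finitely many analytic eigenvalues $e_i(k)$, with analytic orthonormal eigenfunctions $\psi_i(k)$. Call $E\in J$ \emph{regular} if it is not a critical value of any branch. This excludes only countably many energies. At a regular $E$ there are finitely many crossings $e_i(k_i)=E$, listed with multiplicity, and they have velocities $\beta_i=e_i'(k_i)\neq0$.

\begin{lem}\label{lem:flow}
At a regular energy, $\sum_i\sgn\beta_i=-\Ch(J)$.
\end{lem}

\begin{proof}
Let $\varphi$ drop from $1$ to $0$ in a small neighbourhood of $E$. Put $Q=\varphi(H_V)$ and $\Delta=Q^2-Q$. For $p=(R,\phi_0)$, use the period cell which starts at $\phi_0$, and write the fibres as $Q(k)=\sum_lQ_le^{-ikl}$, and likewise for $\Delta$. By \eqref{eqn:kernel}, $\partial_kQ(k)$ is bounded uniformly in $k$ and $\phi_0$. With $1_R$ the indicator function of $\{r\leq R\}$, Eq.\ \eqref{eqn:cocycle} reads
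\[
\K_p(Q)=\sum_{l\in\ZZ}l\,\Tr(1_RQ_l1_R\Delta_{-l})=\frac i{2\pi}\int_0^{2\pi}\Tr\bigl(\partial_kQ(k)\,1_R\Delta(k)1_R\bigr)\,dk .
\]
The operators $\Delta(k)$ have uniformly bounded rank. So the integral of the trace norm of $\Delta(k)-1_R\Delta(k)1_R$, which does not depend on $\phi_0$, tends to zero. As $R\to\infty$, therefore,
\[
\K_p(Q)\longrightarrow\frac i{2\pi}\sum_j\int(\varphi^2-\varphi)(e_j(k))\,\partial_k\varphi(e_j(k))\,dk=\frac i{12\pi}\sum_j\sgn\beta_j .
\]
Every translate $U(\cdot+y)$ belongs to $\Omega(V)$: take points $p$ over $y+(t,0)$, where $(t,0)$ runs through large periods of $U$. Now apply Prop.\ \ref{prop:Kitaev}.
\end{proof}

\subsection{Removing counter-propagating modes}

If $\Ch(J)=0$, equally many modes travel up and down the axis, and we want to couple them by a potential. A potential need not produce every coupling matrix. As in the theory of transfer matrices on strips \cite{GM}, we therefore pass to the group which the available couplings generate. Call a matrix \emph{hyperbolic} if it has no eigenvalue of modulus one.

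\begin{lem}\label{lem:Lie}
Let $(\cdot\,|\,\cdot)$ be a Hermitian form of signature $(m,m)$ on $\CC^{2m}$, $m\geq1$, linear in the second slot, and put $T_yf=i\,(y|f)\,y$. Suppose that $\mathcal Y\subset\CC^{2m}$ is not contained in a union of two proper subspaces. Then some product of matrices $\exp(tT_y)$, with $t\in\RR$ and $y\in\mathcal Y$, is hyperbolic.
\end{lem}

\begin{proof}
Let $\mathcal G\subset{\rm U}(m,m)$ be the closure of the group of these products, and let $\mathfrak g$ be its Lie algebra. Hyperbolicity is an open condition, so it suffices to find a hyperbolic element of $\mathcal G$. The set $\mathcal S=\{y:T_y\in\mathfrak g\}$ is closed, contains $\mathcal Y$, and is invariant under $\mathcal G$ and under complex scalars.

Suppose first that $\mathcal S$ contains a vector $y$ with $(y|y)\neq0$. Let $y'=\alpha y+f\in\mathcal S$, with $(y|f)=0$ and $\alpha\neq0$. Applying $\exp(tT_y)$ shows that $\zeta y+f\in\mathcal S$ whenever $|\zeta|=|\alpha|$. The expression $T_{\zeta y+f}-|\zeta|^2T_y$ is real-affine in $\zeta$, so it lies in $\mathfrak g$ for all $\zeta\in\CC$. Thus $\mathcal S$ contains the span of $y$ and $y'$.

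Let $\mathcal V$ be a maximal subspace with $y\in\mathcal V\subset\mathcal S$. If $y'\in\mathcal S\setminus\mathcal V^\perp$, a dense set of vectors in $\mathcal V$ are neither isotropic nor orthogonal to $y'$. The previous paragraph then gives $\mathcal V+\CC y'\subset\mathcal S$, so $y'\in\mathcal V$. Hence $\mathcal Y\subset\mathcal V\cup\mathcal V^\perp$, which forces $\mathcal V=\CC^{2m}$. So $\mathcal G={\rm U}(m,m)$, which has hyperbolic elements.

Otherwise all vectors of $\mathcal S$ are isotropic, and we use induction on $m$. Since $\mathcal Y$ spans, there are $y,y'\in\mathcal S$ with $i(y|y')=1$. Let $\mathcal V$ be their span. Then $T_y$ and $-T_{y'}$ are the standard nilpotent generators of $\mathfrak{sl}_2(\RR)$ on $\mathcal V$, and they vanish on $\mathcal V^\perp$. So $\mathcal G$ contains ${\rm SU}(\mathcal V)\oplus1$, which settles the case $m=1$. In particular, $\mathcal G$ contains $(-1)\oplus1$. For $f=f_1+f_2\in\mathcal Y$, decomposed along $\mathcal V\oplus\mathcal V^\perp$, it follows that
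\[
T_{f_1}+T_{f_2}=\tfrac12(T_{f_1+f_2}+T_{-f_1+f_2})\in\mathfrak g .
\]
The vectors $f_2$ satisfy the hypothesis in $\mathcal V^\perp$. By induction, $\mathcal G$ contains some $g_1\oplus g_2$ with $g_2$ hyperbolic. Multiplication by an element of ${\rm SU}(\mathcal V)\oplus1$ makes $g_1$ hyperbolic too.
\end{proof}

\begin{prop}\label{prop:edge}
Let $V$ be crystalline with bulk $U$, and let $E$ be a regular energy in a gap of $L+U$ with Chern number zero. Then there are potentials $W$, with arbitrarily small supremum norm, such that $V+W$ is crystalline with bulk $U$ and $E\notin\sigma(H_{V+W})$.
\end{prop}

\begin{proof}
If there are no crossings at $E$, take $W=0$. Otherwise $\beta={\rm diag}(\beta_j)$ has signature $(m,m)$, by Lemma \ref{lem:flow}.

\emph{Step 1: an invertible model operator.} Let $\chi\geq0$ be a non-zero smooth function, supported in a small disc in the interior of the cell. Let $w(x,l)\in\CC^{2m}$ be the column vector with entries $\overline{e^{ik_jl}\psi_j(k_j;x)}$. The Bloch waves $e^{ik_jl}\psi_j(k_j;x)$ are linearly independent solutions of $H_V\Psi=E\Psi$. By unique continuation, a product of two non-trivial linear combinations of them cannot vanish on an open set. So Lemma \ref{lem:Lie} applies to
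\[
(y|f)=y^*\beta f,\qquad\mathcal Y=\{\beta^{-1}w(x,l):\chi(x)>0,\ l\in\ZZ\}.
\]
For $y=\beta^{-1}w\in\mathcal Y$ we have $T_y=i\beta^{-1}ww^*$. Let $\mathcal M$ be the real span of these matrices $ww^*$. The lemma provides a $2\pi$-periodic step function $M:\RR\to\mathcal M$ for which the equation $f'=-i\beta^{-1}Mf$ has hyperbolic monodromy. By approximation in $L^1$, we may take $M$ to be a trigonometric polynomial instead. By Floquet theory, the operator
\[
\mathcal D=-i\beta\,\tfrac d{dt}+M(t)
\]
has a bounded inverse on $L^2(\RR;\CC^{2m})$.

\emph{Step 2: the potential.} For a Hermitian matrix $B$, let $\Gamma(B)$ be the mean over $l\in\ZZ$ of $\int\chi\,(w^*Bw)\,ww^*\,dx$. The map $\Gamma$ is symmetric for the trace pairing. Moreover, $\Tr(B\,\Gamma(B))$ is the mean of $\int\chi\,(w^*Bw)^2dx$, which is a non-negative trigonometric polynomial in $l$. So $\Gamma$ has kernel $\mathcal M^\perp$ and range $\mathcal M$, and $M(t)=\Gamma(B(t))$ for a Hermitian trigonometric polynomial $B$ of period $2\pi$.

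By Dirichlet's approximation theorem, there is a sequence $\epsilon\to0$ with $2\pi/\epsilon\in\NN$, and there are $k_j^\epsilon\in\epsilon\ZZ$ with $k_j^\epsilon-k_j=o(\epsilon)$. Define $w_\epsilon$ like $w$, with $e^{ik_j^\epsilon l}$ in place of $e^{ik_jl}$, and set
\[
W_\epsilon(x,l)=\chi(x)\,w_\epsilon(x,l)^*B(\epsilon l)\,w_\epsilon(x,l).
\]
These potentials are real, smooth, uniformly bounded and periodic in $l$. We show that $W=\epsilon W_\epsilon$ works for small $\epsilon$.

\emph{Step 3: reduction to the model.} Let $\Xi$ be the projection in $L^2(\RR;\CC^{2m})$ onto the frequencies $|s|\leq\epsilon^{-1/3}$. On its range, define
\[
(\mathcal If)(x,l)=\sqrt{\frac\epsilon{2\pi}}\,\sum_j\int\hat f_j(s)\,e^{i(k_j^\epsilon+\epsilon s)l}\,\psi_j(k_j^\epsilon+\epsilon s;x)\,ds .
\]
This is an isometry onto a reducing subspace of $H_V$. On the orthogonal complement of that subspace, $|H_V-E|\gtrsim\epsilon^{2/3}$. By Taylor's formula, $\mathcal I^*(H_V-E)\mathcal I=-i\epsilon\beta\frac d{dt}+o(\epsilon)$ in norm.

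Replacing $\psi_j(k_j^\epsilon+\epsilon s)$ by $\psi_j(k_j)$ changes $\mathcal I$ by $O(\epsilon^{2/3})$ in norm, and gives the map $(\mathcal I_0f)(x,l)=\sqrt\epsilon\,w_\epsilon(x,l)^*f(\epsilon l)$. We have
\[
\langle\mathcal I_0f,W_\epsilon\mathcal I_0f\rangle=\epsilon\sum_lf(\epsilon l)^*\Bigl(\int\chi\,\bigl(w_\epsilon^*B(\epsilon l)w_\epsilon\bigr)\,w_\epsilon w_\epsilon^*\,dx\Bigr)f(\epsilon l).
\]
When this is expanded in components, each term is a phase $e^{i\alpha^\epsilon l}$ times a function of $l$ with frequencies $O(\epsilon^{2/3})$. Here $\alpha$ is an alternating sum of four of the $k_j$, and $\alpha^\epsilon$ is the same sum of the $k_j^\epsilon$. If $\alpha\notin2\pi\ZZ$, the term sums to zero for small $\epsilon$, by Poisson summation. If $\alpha\in2\pi\ZZ$, then $\alpha^\epsilon=\alpha$, since both numbers lie in $\epsilon\ZZ$ and differ by $o(\epsilon)$. These latter terms add up to $\epsilon\sum_l(f^*Mf)(\epsilon l)=\int f^*Mf\,dt$. Thus $\mathcal I^*W_\epsilon\mathcal I=\Xi M\Xi+o(1)$.

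Suppose that $E\in\sigma(H_V+\epsilon W_\epsilon)$ for arbitrarily small $\epsilon$ in our sequence. Choose unit vectors $\Psi$ with $\|(H_V+\epsilon W_\epsilon-E)\Psi\|\leq\epsilon^2$. Then $(H_V-E)\Psi=O(\epsilon)$, so $\Psi=\mathcal If+O(\epsilon^{1/3})$, where $f=\mathcal I^*\Psi$ has $\|f\|\to1$. Applying $\epsilon^{-1}\mathcal I^*$ to $(H_V+\epsilon W_\epsilon-E)\Psi$ gives
\[
-i\beta f'+\Xi Mf=o(1).
\]
In particular $f$, and hence $Mf$, is bounded in $H^1$, so $(1-\Xi)Mf\to0$. Therefore $\mathcal Df\to0$, contradicting Step 1.
\end{proof}

\subsection{Bulk gaps with Chern number zero}

Within one Landau level, two plane waves act as a Harper operator \cite{TKNN}. We choose them so that the cyclotron orbits touch, as in \eqref{eqn:Airy}, and so that one gap has exactly one state per cell of their lattice below it.

To compute its Chern number we use the gap labelling theorem of Cornean, Monaco and Moscolari (\cite{CMM}, Theorem 1.1). After rescaling, it says that if $U$ is bounded and $(2\pi q\ZZ)^2$-periodic, with $q$ a positive integer, then every gap $J$ of $L+U$ satisfies
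\begin{equation}\label{eqn:labels}
\Ch(J)\in\ZZ,\qquad2\pi\bigl(\nu(J)-\Ch(J)\bigr)\in\QQ .
\end{equation}

Let $\mathcal R$ be the set of fractions $p/q\geq2$ with $p\equiv q\equiv1$ modulo $4$. It is dense in $[2,\infty)$. Let $\mathcal U$ be the space of real trigonometric polynomials whose frequencies lie in $\QQ^2$ and have lengths in $\mathcal R$.

\begin{prop}\label{prop:bulk}
There are constants $c_0\in(0,1)$ and $n_0$, and for each $n\geq n_0$ a function $\Upsilon_n\in\mathcal U$ with $\|\Upsilon_n\|_\infty\leq4$ and a number $y_n\in[-2,2]$, with the following property. Let $U\in\mathcal U$ with $\|U\|_\infty\leq\frac14$, and let $0<\lambda\leq\frac1{16}$. Then, for infinitely many $n$, the interval
\[
|E-E_n-\lambda y_n|<c_0\lambda n^{-1/3}
\]
lies in a gap of $L+U+\lambda\Upsilon_n$ with Chern number zero. If $U=0$, this holds for all $n\geq n_0$.
\end{prop}

\begin{proof}
\emph{Step 1: the frequencies.} By \eqref{eqn:Airy}, for large $n$ there is $\varrho\in\mathcal R$, with $\varrho^2>8n$, such that $\ell=\ell_{nn}(\varrho^2/2)$ has $|\ell|\gtrsim n^{-1/3}$. Rational points are dense on the circle of radius $\varrho$, and $2\pi<8$. So there are $\xi,\xi'\in\QQ^2$ of length $\varrho$ with
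\[
|\xi\wedge\xi'|=2\pi(n+\theta),\qquad\tfrac14<\theta<\tfrac13 .
\]
For a small absolute constant $\eta>0$, put
\[
\Upsilon_n=-\sgn(\ell)\,\bigl(2\cos(\xi\cdot x)+2\eta\cos(\xi'\cdot x)\bigr),\qquad y_n=-2|\ell|\cos\pi\theta .
\]
By \eqref{eqn:wave}, $P_n(\Upsilon_n-y_n)P_n=-|\ell|\,h$ on the range of $P_n$, where
\[
h=u_1+u_1^*-2\cos\pi\theta+\eta(u_2+u_2^*),\qquad u_1u_2=e^{\pm2\pi i\theta}u_2u_1,
\]
with unitaries $u_1,u_2$. Averaging over translates gives $\tau(u_1^j)=0$ for $j\neq0$. So $u_1=e^{2\pi i\vartheta}$, with $\vartheta$ uniformly distributed on $\RR/\ZZ$ with respect to $\tau$.

\emph{Step 2: the Harper gap.} Let $d(\vartheta)=2\cos2\pi\vartheta-2\cos\pi\theta$. Let $\Pi$ be the spectral projection of $\vartheta$ for the two arcs $|\vartheta\mp\theta/2|<\sqrt\eta$ around the zeros of $d$. Outside these arcs, $|d|\gtrsim\sqrt\eta$. Since $u_2$ shifts $\vartheta$ by $\pm\theta$, the block $\Pi h\Pi$ is multiplication by
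\[
\begin{pmatrix}d_-&\eta\\ \eta&d_+\end{pmatrix},\qquad d_\pm=d(\pm\theta/2+t),\quad|t|<\sqrt\eta .
\]
For small $\eta$ we have $|d_++d_-|\leq\frac12|d_+-d_-|$. So this matrix has one eigenvalue $\geq\eta/2$ and one $\leq-\eta/2$.

Now multiply all blocks of $\eta(u_2+u_2^*)$, except the one on the range of $\Pi$, by $s\in[0,1]$. The block on the range of $\Pi^\perp$ has an inverse of norm $O(\eta^{-1/2})$. The Schur complement on the range of $\Pi$ then differs from $\Pi h\Pi$ by $O(\eta^{3/2})$. For small fixed $\eta$, the whole path is thus invertible, uniformly in $s$ and $\theta$. The positive spectral projection is norm continuous in $s$, so its trace is constant. At $s=0$ this trace is $(\theta-2\sqrt\eta)+2\sqrt\eta=\theta$.

Consequently there is an absolute $c_0$ such that, if $|\zeta-\lambda y_n|<c_0\lambda n^{-1/3}$, the operator $P_n(\lambda\Upsilon_n-\zeta)P_n$ on the range of $P_n$ has no spectrum within $c_0\lambda n^{-1/3}$ of zero, and its negative spectral projection has trace $\theta$.

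\emph{Step 3: the contribution of $U$.} For fixed $\xi\neq0$, Fej\'er's formula (\cite{Szego}, Theorem 8.22.1) states that
\[
\ell_{nn}(|\xi|^2/2)=C_\xi\,n^{-1/4}\cos\bigl(\sqrt{2n}\,|\xi|-\tfrac\pi4\bigr)+O(n^{-3/4}).
\]
Let $q_0$ be the product of the denominators $q$ of the lengths of the frequencies of $U$. Then $q_0|\xi|\equiv1$ modulo $4$ for each of these frequencies. For every large integer $j$, choose $n$ with $\sqrt{2n}=\frac{3\pi}4q_0(4j+1)+O(n^{-1/2})$. All the cosines are then $O(n^{-1/2})$. So $\|P_nUP_n\|=O(n^{-3/4})$ along this sequence.

\emph{Step 4: the other Landau levels.} For a plane wave with $u=|\xi|^2/2\geq1$, we have
\[
\bigl\||L-E_n|^{-1/2}P_n^\perp e^{i\xi\cdot x}P_n\bigr\|^2=\sum_{m\neq n}\frac{\ell_{mn}(u)^2}{2|m-n|}\lesssim n^{-1/2}\log n .
\]
Here we used Lemma \ref{lem:Laguerre}(iii) for $|m-n|\leq\sqrt n/2$, and $\sum_m\ell_{mn}^2=1$ for the other terms.

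Let $\zeta$ be as in Step 2, and put $U'=U+\lambda\Upsilon_n-\zeta$, so that $\|U'\|_\infty\leq1$. Consider the path
\[
L-E_n+P_nU'P_n+s\,(U'-P_nU'P_n),\qquad0\leq s\leq1 .
\]
On the range of $P_n^\perp$ we have $|L-E_n|\geq2$. So the inverse of this block has the form $|L-E_n|^{-1/2}B\,|L-E_n|^{-1/2}$ with $\|B\|\leq2$. The Schur complement on the range of $P_n$ therefore differs from $P_n(\lambda\Upsilon_n-\zeta)P_n$ by at most
\[
\|P_nUP_n\|+C\bigl(\|\hat U\|_{\ell^1}+\lambda\bigr)^2n^{-1/2}\log n .
\]
This is less than $c_0\lambda n^{-1/3}$ for all large $n$ in the sequence of Step 3. If $U=0$, it is so for all $n\geq n_0$, with $n_0$ independent of $\lambda$. The path is then invertible. Hence $E_n+\zeta$ lies in a gap $J$ of $L+U+\lambda\Upsilon_n$, and comparison with $s=0$ gives $\nu(J)=n+\theta$. Thus $2\pi\nu(J)=|\xi\wedge\xi'|$ is rational. Since $\pi$ is irrational, \eqref{eqn:labels} forces $\Ch(J)=0$.
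\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
There are absolute constants $c_1>0$ and $n_0$ such that the following hold for $\Theta=\Theta_B$, for either boundary condition, and for every $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For every $n\geq n_0$ there is a smooth $V$ with $\|V\|_\infty<\varepsilon$ and
\[
\dist\bigl((2n+1)|b|,\,\sigma(H_V)\bigr)\geq c_1\Lambda(V)\,n^{-1/3}\geq c_1v(V)\,n^{-1/3}>0 .
\]
\item[(ii)] There is a continuous $V$ with $\|V\|_\infty<\varepsilon$ such that $\sigma(H_V)$ has infinitely many gaps, at energies tending to infinity.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix a small $\lambda>0$, and put $\delta_n=\frac12c_0n^{-1/3}$. Apply Prop.\ \ref{prop:edge} to $\lambda\Upsilon_n\circ\varpi$, at a regular energy $E_n+\lambda y$ with $|y-y_n|<\delta_n$. This is allowed by Prop.\ \ref{prop:bulk}. With $\Upsilon=\Upsilon_n-y$, we obtain a small $W$, vanishing for large $r$, such that $E_n\notin\sigma(H_{\lambda\Upsilon\circ\varpi+W})$. Prop.\ \ref{prop:bulk} also gives
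\[
\dist\bigl(E_n,\sigma(L+s\Upsilon)\bigr)\geq s\delta_n\qquad\text{for all }0<s\leq\lambda .
\]
Choose $s_\infty\in(0,\lambda]$ so that $\delta=s_\infty\delta_n$ is at most $\dist(E_n,\sigma(H_{\lambda\Upsilon\circ\varpi+W}))$. Take $\rho$, and then $R$, large. Set
\[
V=s(r)\,\Upsilon\circ\varpi+W,
\]
where $s$ is smooth and non-increasing, equals $\lambda$ for $r\leq2R$, and equals $s_\infty$ for large $r$. We take $s$ to vary so slowly that on each lifted square, $V$ is within $\delta/4$ of $s'\,\Upsilon\circ\varpi$ for a constant $s'\in[s_\infty,\lambda]$. Then \eqref{eqn:square} holds at $E=E_n$ for all $i\neq0$. It holds for $i=0$ by the choice of $\delta$. By \eqref{eqn:IMS}, $\dist(E_n,\sigma(H_V))\geq\delta/2$. Finally, $\Upsilon$ is a non-zero periodic function bounded by $7$, so $0<v(V)\leq\Lambda(V)\leq7s_\infty$. We may take $c_1=c_0/28$.

(ii) We open one gap at a time, in the manner of Moser's one-dimensional construction \cite{Moser}. Start with $V_0=0$. Suppose that $V_j$ is crystalline with bulk $U_j\in\mathcal U$, where $\|U_j\|_\infty<\frac14$. By Props.\ \ref{prop:bulk} and \ref{prop:edge}, there is a crystalline potential
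\[
V_{j+1}=V_j+\lambda\Upsilon_n\circ\varpi+W,
\]
with bulk in $\mathcal U$ and arbitrarily close to $V_j$, such that some $E^{(j+1)}>j$ lies outside $\sigma(H_{V_{j+1}})$. We choose the increments so that their norms sum to less than $\min(\varepsilon,\frac14)$, and so that, for each $j\geq1$, the norms of those added after $V_j$ sum to less than $\dist(E^{(j)},\sigma(H_{V_j}))$. For the uniform limit $V$, every $E^{(j)}$ lies outside $\sigma(H_V)$. Gaps above $|b|$ have bounded length, so there are infinitely many.
\end{proof}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:sharp}(i) show that the supremum of $|J|/v(V)$, over all potentials with $\Lambda(V)\leq\Lambda_0|b|$ and all gaps $J$ containing $(2n+1)|b|$, has exact order $n^{-1/3}$, for every $\Lambda_0>0$. The potentials which realize this order must depend on $n$. Indeed $T_j\lesssim u$ in \eqref{eqn:T}, so dominated convergence in \eqref{eqn:local.sum} gives $|J|=o(E_J^{-1/3})$ for each fixed $V$.

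Our examples may be much larger near the axis than at infinity. We do not know whether the exponent $1/3$ remains optimal when $v(V)$ is replaced by the global norm $\|V\|_\infty$. Nor do we know whether the exponent $2$ in $\sum|J|^2$ can be lowered, or whether the dependence of the constant on $\Lambda_0$ is necessary.
\end{rem}

\end{document}
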